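\documentclass[graybox]{svmult}

\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[english]{babel}
\usepackage{hyperref}

\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\Hb}{\overline{\mathbb{H}^n}}
\newcommand{\dH}{\partial\mathbb{H}^n}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Prob}{\mathcal{M}^1}
\newcommand{\uxi}{{\underline{\xi}}}

\begin{document}

\title*{A Short Proof of Volume Rigidity for Representations of Hyperbolic Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of Volume Rigidity}
\institute{}
\maketitle

\abstract{We give a short proof that, for $n\geq3$, a representation of a lattice
of $\mathrm{Isom}^+(\Hn)$ into $\mathrm{Isom}^+(\Hn)$ has maximal volume exactly when it is
conjugate to the lattice embedding. The volume is the one defined through bounded cohomology by
Bucher, Burger and Iozzi, and the lattice may have cusps and torsion.
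The argument is the same in all dimensions and uses no ergodicity theorem and no computation of
continuous cohomology. A proof of the Haagerup--Munkholm theorem on simplices of maximal volume is included.}

\section{Introduction}\label{sec:intro}

By the theorem of Mostow \cite{Mostow} and Prasad \cite{Prasad}, a finite volume hyperbolic
manifold of dimension $n\geq 3$ is determined by its fundamental group.
The proof of Gromov and Thurston \cite[Chapter~6]{Thurston} explains this by an extremal property:
the boundary map must preserve the simplices of largest volume, which by Haagerup and Munkholm
\cite{HM} are the regular ideal ones. Volume rigidity carries this idea over to representations that
need not be discrete or faithful. In dimension $3$ it is due to Dunfield \cite{Dunfield} and, in the
presence of cusps, to Francaviglia \cite{Francaviglia}.

In arbitrary dimension there are two approaches. Francaviglia and Klaff \cite{FK}, who also allow
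targets of larger dimension, use the natural maps of Besson, Courtois and Gallot \cite{BCG} and
approximate them by maps that are controlled in the cusps. Bucher, Burger and Iozzi \cite{BBI}
define the volume through bounded cohomology and dualize the Gromov--Thurston argument; Bader, Furman
and Sauer \cite{BFS} use related methods for cocycles. That the two notions of volume agree is a
further theorem \cite{KK2}. The recent proofs of Mostow rigidity by Schwartz \cite{Schwartz} and Xu
\cite{Xu} rely on a boundary homeomorphism, which an arbitrary representation does not provide.

\medskip
Our purpose is to prove the main theorem of \cite{BBI} directly from the definition of the volume,
which we now recall. Write $G=\mathrm{Isom}(\Hn)$, let $\varepsilon:G\to\{\pm1\}$ be the orientation
character, and let $G^+$ be its kernel. For points $x_0,\dots,x_n$ of $\Hb=\Hn\cup\dH$, let
$\Vol_n(x_0,\dots,x_n)$ be the signed volume of the simplex they span. This is a bounded Borel cocycle with
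\begin{equation}\label{eq:equiv}
\Vol_n(gx_0,\dots,gx_n)=\varepsilon(g)\Vol_n(x_0,\dots,x_n)\qquad(g\in G)\,,
\end{equation}
and its restriction to an orbit in $\Hn$ defines a class $\omega_n^b\in H^n_{c,b}(G^+,\RR)$.

Let $i:\Gamma\hookrightarrow G^+$ be a lattice embedding. We identify $\Gamma$ with its image and put
$M=\Gamma\backslash\Hn$. If $\Gamma$ is torsion free, a representation $\rho:\Gamma\to G^+$ gives a class
$\rho^*(\omega_n^b)\in H^n_b(\Gamma,\RR)\cong H^n_b(M,\RR)$. Let $N$ be a compact core, obtained from $M$ by
deleting disjoint open horospherical neighborhoods of the cusps. As the cusp groups are amenable,
$\rho^*(\omega_n^b)$ comes from a unique class in
$H^n_b(M,M\smallsetminus N,\RR)\cong H^n_b(N,\partial N,\RR)$, and $\Vol(\rho)$ is defined to be the value of
that class on $[N,\partial N]$. For a general lattice,
$\Vol(\rho)=\Vol(\rho|_{\Gamma'})/[\Gamma:\Gamma']$ with $\Gamma'<\Gamma$ torsion free of finite index.

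\begin{theorem}[{\cite[Theorem 1]{BBI}}]\label{thm:main}
Let $n\geq3$. For every lattice embedding $i:\Gamma\hookrightarrow G^+$ and every representation
$\rho:\Gamma\to G^+$,
$$
|\Vol(\rho)|\leq|\Vol(i)|=\Vol(M)\,.
$$
Equality holds if and only if $\rho=h\,i(\cdot)\,h^{-1}$ for some $h\in G$.
\end{theorem}

As in \cite{BBI}, the theorem is deduced from an integral formula. Let $\Prob(X)$ be the space of
probability measures on $X$. We identify points with Dirac masses and extend $\Vol_n$ to $\Prob(\Hb)$ by
$$
\Vol_n(\nu_0,\dots,\nu_n):=\int\Vol_n\,d(\nu_0\otimes\dots\otimes\nu_n)\,.
$$
The extension is again a bounded Borel cocycle satisfying \eqref{eq:equiv}. By a \emph{boundary map}
for $\rho$ we mean a Borel map $\varphi:\dH\to\Prob(\dH)$ such that
$\varphi(\gamma\xi)=\rho(\gamma)_*\varphi(\xi)$ for all $\gamma\in\Gamma$ and almost all $\xi$.
Let $\mu$ be the $G$-invariant probability measure on $\Gamma\backslash G$, and write $\dot g=\Gamma g$.

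\begin{theorem}\label{thm:formula}
If $\varphi$ is a boundary map for $\rho:\Gamma\to G^+$, then for all $\xi_0,\dots,\xi_n\in\dH$
\begin{equation}\label{eq:formula}
\int_{\Gamma\backslash G}\varepsilon(g)\Vol_n(\varphi(g\xi_0),\dots,\varphi(g\xi_n))\,d\mu(\dot g)
=\frac{\Vol(\rho)}{\Vol(M)}\,\Vol_n(\xi_0,\dots,\xi_n)\,.
\end{equation}
\end{theorem}

For non-elementary $\rho$ and point-valued $\varphi$ this is \cite[Theorem~2]{BBI}.
The outline of our proof is thus the familiar one. It is shortened by two arguments, which we have not
found in earlier proofs.

The first concerns \eqref{eq:formula}, which is needed on regular simplices, a null set.
In \cite{BBI} it is obtained almost everywhere from the van Est isomorphism, boundary resolutions and a
comparison of several transfer maps, and then everywhere by a series of estimates based on Lusin's theorem.
We observe instead that an equivariant bounded Borel $n$-cocycle on $\Hb$ is determined by its values in
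the interior, as one sees by averaging the cocycle identity over a horosphere
(Lemma~\ref{lem:horosphere}). No continuity is required. We may therefore extend $\varphi$ into $\Hn$ by
a piecewise constant map that has nothing to do with $\varphi$, and for such a map the integral can be
read off from the definition of $\Vol(\rho)$.

The second concerns the proof that a measurable map preserving regular simplices is an isometry.
In \cite{BBI} this rests, for $n\geq4$, on the density of a reflection group in $G$, and for $n=3$ on a
separate argument quoted from \cite{Thurston,Dunfield}. We show that the set of boundary points at which
$\varphi$ agrees, after almost every translation, with the expected isometry is \emph{closed}.
Gromov's argument for continuous maps then applies to measurable ones, for every $n\geq3$.

\medskip
The other ingredients are borrowed, though we prove them all.
Cancellation by a reflection is the basis of Thurston's smearing and of \cite[\S2]{BBI}.
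Smearing over a discrete net is found in \cite[\S C.4]{BP} and \cite{FP}, and the evaluation of
$\rho^*(\omega_n^b)$ on locally finite $\ell^1$-cycles in \cite{KK1}.
The existence of boundary maps is Furstenberg's lemma \cite[\S4.3]{Zimmer}. For the idea of letting
maximality force their values to be Dirac masses, compare \cite{BBI2}.
Lemma~\ref{lem:horosphere} may be viewed as an easy measurable form of Sah's theorem \cite{Sah} that
allowing ideal vertices does not change the scissors congruence group of $\Hn$.
Finally, the Haagerup--Munkholm theorem, which \cite{BBI} quotes, is proved in \S\ref{sec:HM}.
The method is Peyerimhoff's Steiner symmetrization \cite{Peyerimhoff} (see also \cite{Gueritaud}),
carried out in coordinates in which it becomes the Cauchy--Schwarz inequality.
A reader willing to quote that theorem can stop after \S\ref{sec:proof}.

\section{Reflections in $G=\mathrm{Isom}(\Hn)$}\label{sec:reflections}

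Throughout, $n\geq3$. In the upper half-space model $\dH=\RR^{n-1}\cup\{\infty\}$, and the stabilizer
$P<G$ of $\infty$ is the group of similarities of $\RR^{n-1}$.

\subsection{Equivariant Cocycles}

Any $n$ points of $\Hb$ lie in the closure of a hyperplane, as is clear in the Klein model. Hence
\begin{equation}\label{eq:reflection}
\text{any $n$ points of $\Hb$ are fixed by some reflection $\tau\in G$.}
\end{equation}
We call a function $D:(\Hb)^{n+1}\to\RR$ \emph{equivariant} if it transforms as in \eqref{eq:equiv}.
It is a \emph{cocycle} if, for all $y,x_0,\dots,x_n\in\Hb$,
\begin{equation}\label{eq:cocycle}
D(x_0,\dots,x_n)=\sum_{k=0}^n(-1)^kD(y,x_0,\dots,\widehat{x_k},\dots,x_n)\,.
\end{equation}

\begin{lemma}\label{lem:horosphere}
An equivariant bounded Borel cocycle $D:(\Hb)^{n+1}\to\RR$ that vanishes on $(\Hn)^{n+1}$ vanishes everywhere.
\end{lemma}

\begin{proof}
We use induction on the number of entries of $(x_0,\dots,x_n)$ that lie in $\dH$.
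Suppose that $x_j\in\dH$. By equivariance we may take $x_j=\infty$.
Let $y$ range over the horosphere $E=\RR^{n-1}\times\{1\}$, and denote by $u_k(y)$ the $k$-th summand
in \eqref{eq:cocycle}. By the induction hypothesis $u_j=0$.

For $k\neq j$, choose a reflection $\tau$ fixing all $x_l$ with $l\neq k$. It fixes $\infty$, so its
mirror is vertical and it acts on $E$ as a Euclidean reflection. Equivariance gives $u_k(\tau y)=-u_k(y)$.
If $B_R\subset E$ is the Euclidean ball of radius $R$ about a fixed point, it follows that
$$
2\left|\int_{B_R}u_k\,dy\right|=\left|\int_{B_R}u_k\,dy-\int_{\tau B_R}u_k\,dy\right|
\leq\|D\|_\infty\,|B_R\,\triangle\,\tau B_R|=O(R^{n-2})\,.
$$
Thus the average over $B_R$ of the right hand side of \eqref{eq:cocycle} tends to $0$ as $R\to\infty$.
The left hand side does not depend on $y$, so it is $0$.\qed
\end{proof}

\subsection{Regular Ideal Simplices}

Let $T\subset(\dH)^{n+1}$ be the $G$-orbit of $(\infty,e_1,\dots,e_n)$, where $e_1,\dots,e_n$ are the
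vertices of a regular Euclidean simplex in $\RR^{n-1}$. Any two such ordered Euclidean simplices are
similar, so $T$ does not depend on the choice. Its elements are the \emph{regular ideal simplices}.
We denote their volume by $v_n$. The proof of the next statement is postponed to \S\ref{sec:HM}.

\begin{proposition}[Haagerup--Munkholm \cite{HM}]\label{prop:HM}
We have $|\Vol_n|\leq v_n<\infty$ on $(\Hb)^{n+1}$. A tuple $\uxi\in(\dH)^{n+1}$ satisfies
$|\Vol_n(\uxi)|=v_n$ if and only if $\uxi\in T$.
\end{proposition}

We also need two classical facts from Gromov's proof.

\begin{lemma}\label{lem:face}
If $h,h'\in G$ agree on $n$ vertices of a regular ideal simplex and $\varepsilon(h)=\varepsilon(h')$,
then $h=h'$.
\end{lemma}

\begin{proof}
Place one of these vertices at $\infty$. Then $h^{-1}h'$ is an orientation preserving similarity of
$\RR^{n-1}$ with $n-1$ affinely independent fixed points. Since $n-1\geq2$, it is a Euclidean isometry.
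It fixes an affine hyperplane pointwise, so it is the identity.\qed
\end{proof}

\begin{lemma}\label{lem:dense}
Let $\uxi=(\xi_0,\dots,\xi_n)\in T$, let $\tau_j$ be the reflection in the face opposite to $\xi_j$, and let
$\Lambda=\langle\tau_0,\dots,\tau_n\rangle$. Then $\bigcup_j\Lambda\xi_j$ is dense in $\dH$.
\end{lemma}

\begin{proof}
Let $\Delta\subset\Hn$ be the simplex spanned by $\uxi$. If $\bigcup_j\Lambda\xi_j$ misses an open ball of
$\dH$, then $\Lambda\Delta$ misses an open half-space. The closed $\Lambda$-invariant set
$Z=\{x\in\Hn\mid d(x,\Lambda\Delta)\geq1\}$ is then nonempty. Fix an interior point $o$ of $\Delta$ and
a point $x\in Z$ nearest to $o$. As $x\notin\Delta$, the mirror of some $\tau_j$ strictly separates $x$
from $o$. But then $\tau_jx\in Z$ is nearer to $o$ than $x$, a contradiction.\qed
\end{proof}

\section{The Integral Formula}\label{sec:formula}

In this section we prove Theorem~\ref{thm:formula}. Neither side of \eqref{eq:formula} changes when
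$\Gamma$ is replaced by a subgroup of finite index, so we assume here that $\Gamma$ is torsion free.

\subsection{Notation and Definitions}

Let $\pi:\Hn\to M$ be the projection. Lifting the pieces of a sufficiently fine locally finite Borel
partition of $M$, we obtain nonempty Borel sets $Q_1,Q_2,\ldots\subset\Hn$ of diameter at most $1$ whose
translates $\gamma Q_j$ form a locally finite partition of $\Hn$. Choose points $o_j\in Q_j$ and $o\in\Hn$.
Define two Borel maps $\beta,f:\Hb\to\Prob(\Hb)$ by
$$
\beta(x)=\begin{cases}\gamma o_j&\text{if }x\in\gamma Q_j\,,\\ x&\text{if }x\in\dH\,,\end{cases}
\qquad\qquad
f(x)=\begin{cases}\rho(\gamma)o&\text{if }x\in\gamma Q_j\,,\\ \varphi(x)&\text{if }x\in\dH\,.\end{cases}
$$
Note that $f\circ\beta=f$. For $\psi\in\{\beta,f\}$ and $x_0,\dots,x_n\in\Hb$, define the transfer
$$
V_\psi(x_0,\dots,x_n):=\int_{\Gamma\backslash G}\varepsilon(g)\Vol_n(\psi(gx_0),\dots,\psi(gx_n))\,d\mu(\dot g)\,.
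$$
For any $\xi\in\dH$, a Borel set $A\subset\dH$ is null if and only if $\{g\in G\mid g\xi\in A\}$ is null.
Hence for \emph{every} tuple the integrand is $\Gamma$-invariant outside a null set of $G$, and $V_\psi$ is
defined everywhere. It is a bounded cocycle because $\Vol_n$ is one, it is Borel by Fubini's theorem, and it
is equivariant because $\mu$ is invariant under right translations.

We next spell out the definition of $\Vol(\rho)$. The isomorphism $H^n_b(\Gamma,\RR)\cong H^n_b(M,\RR)$ is
induced by applying an equivariant map $\Hn\to\Gamma$, such as $\gamma Q_j\mapsto\gamma$, to the vertices
of lifted simplices. So $\rho^*(\omega_n^b)$ is represented by the singular cocycle
$$
c(\sigma)=\Vol_n(f(y_0),\dots,f(y_n))\,,
$$
where $y_0,\dots,y_n$ are the vertices of a lift of $\sigma$ to $\Hn$. The definition says that there are
a bounded cochain $b$ and a bounded cocycle $c'$, vanishing on simplices contained in $M\smallsetminus N$, with
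\begin{equation}\label{eq:def}
c=c'+\delta b\qquad\text{and}\qquad\langle c',[M]\rangle=\Vol(\rho)\,.
\end{equation}
Here $[M]$ is the fundamental class in locally finite homology, which pairs with the compactly supported
cocycle $c'$. It spans $H_n^{\mathrm{lf}}(M,\RR)$, and its image in
$H_n(M,M\smallsetminus N,\RR)\cong H_n(N,\partial N,\RR)$ is $[N,\partial N]$.

\subsection{Computation of the Transfer}

\begin{proposition}\label{prop:interior}
On $(\Hn)^{n+1}$ we have $\Vol(M)\,V_f=\Vol(\rho)\,V_\beta$.
\end{proposition}

\begin{proof}
Fix $\underline x=(x_0,\dots,x_n)\in(\Hn)^{n+1}$. For $y_j\in\Hn$, let $\mathrm{straight}(y_0,\dots,y_n)$ be
the smooth geodesic simplex obtained in the hyperboloid model by radial projection of the affine one.
The singular simplex
$$
s(\dot g):=\pi\circ\mathrm{straight}(\beta(gx_0),\dots,\beta(gx_n))
$$
depends only on $\dot g$ and takes countably many values. Set
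$$
z:=\sum_\sigma a_\sigma\,\sigma\,,\qquad a_\sigma:=\int_{\{\dot g\,\mid\, s(\dot g)=\sigma\}}\varepsilon(g)\,d\mu(\dot g)\,.
$$
Then $\sum|a_\sigma|\leq1$. If $\omega_M$ is the volume form of $M$, the definitions give
\begin{equation}\label{eq:values}
V_f(\underline x)=c(z)\qquad\text{and}\qquad V_\beta(\underline x)=\sum_\sigma a_\sigma\int_\sigma\omega_M\,.
\end{equation}

The chain $z$ is locally finite, because the lifts of its simplices have diameter at most
$\max d(x_j,x_k)+2$ and have their vertices in the locally finite set $\beta(\Hn)$. It is also a cycle.
Indeed, by \eqref{eq:reflection} some reflection $\tau$ fixes all $x_l$ with $l\neq k$. The substitution
$g\mapsto g\tau$ preserves $\mu$ and the $k$-th face of $s(\dot g)$, and it reverses the sign
$\varepsilon(g)$. So the $k$-th faces cancel, for each $k$. Therefore $[z]=a[M]$ for some $a\in\RR$.

Since $b$ is bounded and $\sum|a_\sigma|<\infty$, we may rearrange terms to get
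$\delta b(z)=b(\partial z)=0$. Hence, by \eqref{eq:def} and \eqref{eq:values},
$$
V_f(\underline x)=c'(z)=a\,\Vol(\rho)\,.
$$
On the other hand, for every smooth $\chi:M\to[0,1]$ with compact support,
$$
\sum_\sigma a_\sigma\int_\sigma\chi\,\omega_M=a\int_M\chi\,\omega_M\,.
$$
The integrals on the left are bounded in absolute value by $v_n$. Letting $\chi$ increase to $1$, we obtain
$V_\beta(\underline x)=a\,\Vol(M)$ by dominated convergence. The proposition follows.\qed
\end{proof}

By Lemma~\ref{lem:horosphere}, the cocycle $\Vol(M)\,V_f-\Vol(\rho)\,V_\beta$ now vanishes on all of
$(\Hb)^{n+1}$. On $(\dH)^{n+1}$ the function $V_f$ is the left hand side of \eqref{eq:formula}, while
$V_\beta=\Vol_n$ by \eqref{eq:equiv}. This proves Theorem~\ref{thm:formula}.

\section{The Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The lattice $\Gamma$ may now have torsion. Put $\lambda:=\Vol(\rho)/\Vol(M)$.

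\subsection*{Step 1: The Boundary Map and the Inequality}

\begin{lemma}[Furstenberg]\label{lem:boundary}
Every representation $\rho:\Gamma\to G^+$ has a boundary map.
\end{lemma}

\begin{proof}
Consider the measurable maps $\Phi:G\to\Prob(\dH)$ with $\Phi(\gamma g)=\rho(\gamma)_*\Phi(g)$, up to null
sets. Such maps exist, since $\Phi$ can be taken constant on a Borel fundamental domain for $\Gamma$ in $G$.
They form a convex weak-$*$ closed, hence compact, subset of the unit ball in the dual of $L^1(G,C(\dH))$.
On this set $G$ acts continuously and affinely by right translations. The similarity group $P$ has a closed
solvable normal subgroup with compact quotient, so it is amenable and fixes some $\Phi$.
This $\Phi$ descends to a boundary map on $G/P=\dH$.\qed
\end{proof}

Fix a boundary map $\varphi$ and apply \eqref{eq:formula} to a regular ideal simplex.
The integrand is bounded in absolute value by $v_n$, so $|\lambda|\leq1$.

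If $\rho=h\,i(\cdot)\,h^{-1}$, then $h$ is itself a boundary map, and \eqref{eq:formula} together with
\eqref{eq:equiv} gives $\lambda=\varepsilon(h)$. Thus $\Vol(i)=\Vol(M)$, and all conjugates of $i$ attain
equality. It remains to prove the converse, so from now on we assume that $\lambda=\pm1$.

\subsection*{Step 2: An Isometry for Each Regular Simplex}

Let $\uxi=(\xi_0,\dots,\xi_n)\in T$. The right hand side of \eqref{eq:formula} is $\pm v_n$, and the left hand
side is an average of numbers in $[-v_n,v_n]$. So for almost every $g\in G$ the measure
$\varphi(g\xi_0)\otimes\dots\otimes\varphi(g\xi_n)$ is carried by the set
\begin{equation}\label{eq:support}
\{\underline\eta\in(\dH)^{n+1}\mid\Vol_n(\underline\eta)=\lambda\Vol_n(g\uxi)\}
=\{hg\uxi\mid h\in G,\ \varepsilon(h)=\lambda\}\,,
\end{equation}
where the equality holds by Proposition~\ref{prop:HM}. By Lemma~\ref{lem:face}, the entry $\eta_0$ of an
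element of this set is determined by $\eta_1,\dots,\eta_n$. Fubini's theorem then shows that
$\varphi(g\xi_0)$ is a Dirac mass. This holds for almost every $g$, so after a change on a null set
$\varphi$ is a Borel map $\dH\to\dH$.

Now \eqref{eq:support} says that for every $\uxi\in T$ and almost every $g\in G$ there is an isometry
$h_\uxi(g)$ with
\begin{equation}\label{eq:h}
\varepsilon(h_\uxi(g))=\lambda\qquad\text{and}\qquad\varphi(g\xi_j)=h_\uxi(g)\,g\xi_j\quad(0\leq j\leq n)\,.
\end{equation}
It is unique by Lemma~\ref{lem:face}. It depends measurably on $g$, because the orbit map $G\to T$ is a
homeomorphism.

\subsection*{Step 3: A Single Isometry}

Fix $\uxi\in T$, let $\tau_j$ and $\Lambda$ be as in Lemma~\ref{lem:dense}, and write $h=h_\uxi$. We claim that
$$
Y:=\{\eta\in\dH\mid\varphi(g\eta)=h(g)\,g\eta\ \text{ for almost every }g\in G\}
$$
is all of $\dH$.

\emph{The set $Y$ is dense.} For $w\in\Lambda$, the regular simplices $w\uxi$ and $w\tau_j\uxi$ have $n$
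vertices in common. By \eqref{eq:h} and Lemma~\ref{lem:face}, $h_{w\uxi}=h_{w\tau_j\uxi}$ almost everywhere.
By induction on word length, $h_{w\uxi}=h$ almost everywhere for each $w\in\Lambda$. So $Y$ contains
$\bigcup_j\Lambda\xi_j$, which is dense by Lemma~\ref{lem:dense}.

\emph{The set $Y$ is closed.} Let $\eta_k\in Y$ converge to $\eta$, and write $\eta_k=u_k\eta$ with
$u_k\to e$ in $G$. View $\dH$ as the unit sphere of $\RR^n$, so that $F(g):=\varphi(g\eta)$ is a bounded
measurable function $G\to\RR^n$. By continuity of translation in $L^1$, the functions $g\mapsto F(gu_k)$
converge to $F$ in $L^1_{\mathrm{loc}}(G)$. Passing to a subsequence, we may assume that they converge almost
everywhere. Then, for almost every $g$,
$$
\varphi(g\eta)=\lim_{k\to\infty}\varphi(g\eta_k)=\lim_{k\to\infty}h(g)\,g\eta_k=h(g)\,g\eta\,.
$$
Hence $\eta\in Y$, and the claim is proved.

By Fubini's theorem there is a $g_0\in G$ such that $\varphi(g_0\eta)=h(g_0)\,g_0\eta$ for almost every
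$\eta$. In other words, $\varphi$ agrees almost everywhere with the isometry $h_0:=h(g_0)$. For
$\gamma\in\Gamma$, the equivariance of $\varphi$ now shows that the isometries $h_0\,i(\gamma)$ and
$\rho(\gamma)\,h_0$ agree almost everywhere on $\dH$, so they are equal. Therefore
$\rho=h_0\,i(\cdot)\,h_0^{-1}$, which completes the proof of Theorem~\ref{thm:main}.

\section{Simplices of Maximal Volume}\label{sec:HM}

We finally prove Proposition~\ref{prop:HM}; nothing from \S\ref{sec:formula} or \S\ref{sec:proof} is used.
A nondegenerate simplex is contained in the ideal simplex obtained by pushing its vertices to $\dH$ along
the rays from an interior point. It therefore suffices to prove the following two lemmas.

\begin{lemma}\label{lem:exists}
The volume of ideal simplices is bounded and attains its supremum.
\end{lemma}

\begin{proof}
In the Klein model the volume element is $(1-|x|^2)^{-(n+1)/2}dx$. Using barycentric coordinates
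$t=(t_0,\dots,t_n)$ on the standard simplex $\Delta^n$, we get for unit vectors $\xi_0,\dots,\xi_n$
$$
|\Vol_n(\uxi)|=\int_{\Delta^n}\frac{J}{W(t)^{(n+1)/2}}\,dt_1\cdots dt_n\,,
$$
where
$$
W(t)=1-\Big|\sum_j t_j\xi_j\Big|^2=\sum_{j<k}t_jt_k|\xi_j-\xi_k|^2\,,
$$
and $J=|\det(\xi_j-\xi_m)_{j\neq m}|$ for any choice of $m$. As $G$ is transitive on triples of distinct
boundary points, we may restrict to the compact set $K$ of tuples in which $\xi_0,\xi_1,\xi_2$ have mutual
Euclidean distances at least $1$.

Let $\uxi\in K$, let $t$ be an interior point of $\Delta^n$ with largest coordinate $t_m$, and put
$d_j=|\xi_j-\xi_m|$ for $j\neq m$. Then $J\leq\prod d_j$, and $W(t)\geq t_jd_j^2/(n+1)$ for each $j\neq m$.
At least two of the $d_j$ are $\geq\frac12$. Set $\alpha_j=\frac34$ for two such indices and
$\alpha_j=\frac12$ for the other $n-2$, so that $\sum\alpha_j=\frac{n+1}2$. Either $J=0$, or all $d_j$ are
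positive and, with $C=(n+1)^{(n+1)/2}$,
$$
\frac{J}{W(t)^{(n+1)/2}}\leq C\prod_{j\neq m}\frac{d_j}{(t_jd_j^2)^{\alpha_j}}
\leq2C\prod_{j=0}^nt_j^{-3/4}\,.
$$
This bound is integrable on $\Delta^n$ and independent of $\uxi$. By dominated convergence, $|\Vol_n|$ is
finite and continuous on $K$.\qed
\end{proof}

\begin{lemma}\label{lem:steiner}
An ideal simplex of maximal volume is regular.
\end{lemma}

\begin{proof}
We use the hyperboloid model in the form
$$
\Hn=\{(p,q,y)\in\RR\times\RR\times\RR^{n-1}\mid pq=1+|y|^2,\ p>0\}\,,
$$
with metric $|dy|^2-dp\,dq$ and volume element $p^{-1}dp\,dy$. The boundary point $x\in\RR^{n-1}$
corresponds to the ray through $(|x|^2,1,x)$, and $\infty$ to the ray through $(1,0,0)$.

Consider a nondegenerate ideal simplex with vertices $\infty,0,r_2\theta_2,\dots,r_n\theta_n$, where $r_j>0$
and $\theta_2,\dots,\theta_n$ is a basis of $\RR^{n-1}$ consisting of unit vectors. It is the intersection of
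$\Hn$ with the convex cone spanned by $(1,0,0)$, $(0,1,0)$ and the vectors $(r_j,r_j^{-1},\theta_j)$.
Its points are thus described by
$$
y=\sum t_j\theta_j\ \text{ with all }t_j\geq0\,,\qquad p\geq\sum t_jr_j\,,\qquad
\frac{1+|y|^2}{p}\geq\sum t_jr_j^{-1}\,.
$$
Integrating first in $p$, and writing $\log^+=\max(\log,0)$, we find that its volume is
$$
|\det(\theta_2,\dots,\theta_n)|\int_{(0,\infty)^{n-1}}
\log^+\frac{1+|\sum t_j\theta_j|^2}{(\sum t_jr_j)(\sum t_jr_j^{-1})}\;dt_2\cdots dt_n\,.
$$
Suppose that the $r_j$ are not all equal. By the Cauchy--Schwarz inequality the denominator is then
strictly larger than $(\sum t_j)^2$ for every $t$. Moreover the integrand is positive for small $t$.
So replacing each $r_j$ by $1$ strictly increases the volume.

Now take a simplex of maximal volume and place its first vertex at $\infty$. Any one of the other $n$
vertices can be translated to $0$, and so is equidistant from the remaining $n-1$. Hence these $n$ vertices
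span a regular Euclidean simplex.\qed
\end{proof}

\end{document}
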